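\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Flexible list colorings: The optimal fraction of requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the vertices of a graph $G$ have lists of colors and that some vertices request a color from their lists. What fraction of the requests can a proper list coloring be guaranteed to satisfy? We prove that for planar graphs with lists of size $42$ the answer is $1/4$, which cannot be improved with lists of any size. More generally, if $G$ contains no subdivision of $K_t$, then lists of size $O(t^4)$ admit a random proper coloring that satisfies each request with probability $1/\chi_f(G)$, where $\chi_f$ is the fractional chromatic number. This probability is optimal for every such graph.

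Kaul, Mathew, Mudrock, and Pelsmajer defined the list flexibility number of $G$ as the least list size that guarantees the fraction $1/\rho(G)$, where $\rho$ is the Hall ratio, and asked whether it is bounded by a function of the list chromatic number. We show that it is not. It is unbounded on planar graphs, and also on $2$-degenerate bipartite graphs of large girth. On the other hand, for every $k$-choosable graph, lists of size $m$ guarantee the fraction $(1-O(k\ln k/m))/\rho(G)$, and the dependence on $m$ is best possible.

\medskip

\noindent {\bf Keywords.} flexible list coloring, list coloring with requests, planar graph, fractional chromatic number, Hall ratio, list packing.

\noindent \textbf{Mathematics Subject Classification.} 05C15, 05C10, 05C83
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and $[m]=\{1,\ldots,m\}$. The symbols $\chi(G)$, $\alpha(G)$, and $\Delta(G)$ denote the chromatic number, independence number, and maximum degree of $G$. A nonempty set $S\subseteq V(G)$ is \emph{connected} if the induced subgraph $G[S]$ is connected. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. The \emph{fractional chromatic number} $\chi_f(G)$ is the least $x$ for which some random independent set of $G$ contains each vertex with probability at least $1/x$. By discarding vertices at random, we may take all of these probabilities to be exactly $1/\chi_f(G)$. The \emph{Hall ratio} $\rho(G)$ is the maximum of $|S|/\alpha(G[S])$ over nonempty $S\subseteq V(G)$. We always have $\rho(G)\le\chi_f(G)\le\chi(G)$.

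\subsection{Flexible list colorings}

A \emph{$k$-assignment} $L$ gives each vertex $v$ of $G$ a list $L(v)$ of $k$ colors. A \emph{proper $L$-coloring} selects a color from each list so that the ends of every edge get different colors. If one exists for every $k$-assignment, then $G$ is \emph{$k$-choosable}, and the least such $k$ is the \emph{list chromatic number} $\chi_\ell(G)$.

Dvo\v{r}\'{a}k, Norin, and Postle~\cite{DNP} added preferences to this problem. A \emph{request} of $L$ is a function $r$, defined on a nonempty set $D\subseteq V(G)$, with $r(v)\in L(v)$ for all $v\in D$. A coloring $\phi$ \emph{satisfies} $v\in D$ if $\phi(v)=r(v)$. In the notation of Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP}, $G$ is \emph{$(k,\epsilon)$-flexible} if, for every $k$-assignment $L$ and every request of $L$, some proper $L$-coloring satisfies at least $\epsilon|D|$ vertices. This property survives an increase in $k$, since we can pass to sublists that contain the requested colors.

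Much of the early work sought a small $k$ together with any constant $\epsilon>0$. For instance, there is an $\epsilon>0$ for which all planar graphs are $(6,\epsilon)$-flexible~\cite{DNP}. The problem of making $\epsilon$ as large as possible was taken up in~\cite{BMS,KMMP}, and optimal values are known for a few classes. Bradshaw, Masa\v{r}\'{\i}k, and Stacho~\cite{BMS} showed that graphs of treewidth $2$ are $(3,1/3)$-flexible. More recently, Adak et al.\ determined the optimal fraction for $d$-degenerate graphs.

\begin{thm}[\cite{Adak}]\label{thm: adak}
For $d\ge1$, every $d$-degenerate graph is $(2d,1/(d+1))$-flexible.
\end{thm}

Theorem~\ref{thm: adak} shows that planar graphs are $(10,1/6)$-flexible, and $1/6$ is the largest fraction for planar graphs that we have found in the literature. Results on list packing show that planar graphs are $(8,1/8)$-flexible~\cite{CCZ1,CS} and that triangle-free planar graphs are $(4,1/4)$-flexible~\cite{CCZ2}. The natural upper bounds for these two classes are $1/4$ and $1/3$.

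\subsection{Satisfying the optimal fraction of a request}

Our positive results give a guarantee for each vertex separately. Call $G$ \emph{$(k,\epsilon)$-fair} if, for every $k$-assignment $L$ and every request $r$ of $L$, there is a random proper $L$-coloring that satisfies each vertex in the domain of $r$ with probability at least $\epsilon$. Taking expectations shows that a $(k,\epsilon)$-fair graph is $(k,\epsilon)$-flexible, even when the requests carry nonnegative weights. (The weighted flexibility of~\cite{DNP} is a different notion. It concerns all the colors of a list at once, and so it forces $\epsilon\le 1/k$.)

When all vertices request the same color, the satisfied vertices form an independent set. So, whatever the value of $k$, a $(k,\epsilon)$-fair graph has $\epsilon\le1/\chi_f(G)$, and a $(k,\epsilon)$-flexible graph has $\epsilon\le1/\rho(G)$. Our main results say that the first of these bounds is attained exactly with lists of bounded size.

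\begin{thm}\label{thm: planar}
Every planar graph $G$ is $(42,1/\chi_f(G))$-fair.
\end{thm}

\begin{thm}\label{thm: subdivision}
There is a constant $C$ such that the following hold for all $t\ge2$.
\begin{enumerate}[(i)]
\item If $G$ contains no subdivision of $K_t$, then $G$ is $(k,1/\chi_f(G))$-fair for all $k\ge Ct^4$.
\item If $G$ has no $K_t$ minor, then $G$ is $(k,1/\chi_f(G))$-fair for all $k\ge Ct^2\ln t$.
\end{enumerate}
\end{thm}

Combining Theorem~\ref{thm: planar} with the Four Color Theorem~\cite{RSST} and Gr\"otzsch's theorem~\cite{Gr} gives the optimal fraction for three standard classes.

\begin{cor}\label{cor: planar}
Planar graphs are $(42,1/4)$-flexible, triangle-free planar graphs are $(42,1/3)$-flexible, and bipartite planar graphs are $(42,1/2)$-flexible. None of these fractions can be increased, even with larger lists.
\end{cor}

The upper bounds come from $K_4$, from the triangle-free planar graphs with $3s-1$ vertices and independence number $s$ (see~\cite{ST}), and from $K_2$.

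It is easy to lose a small part of the optimal fraction: one can give up a few requests to leave room for the remaining vertices (see Theorem~\ref{thm: asymptotic}). The difficulty is to lose nothing. A subgraph whose vertices all request one color may be large and may have no slack, and a single vertex may be adjacent to many such subgraphs. We show that each of these subgraphs needs to be coordinated with only a bounded number of its neighbors, and we carry out the coordination by a coupling that leaves all marginal probabilities unchanged.

We have not determined the smallest list sizes in Theorems~\ref{thm: planar} and~\ref{thm: subdivision}.

\begin{ques}
What is the least $k$ for which every planar graph is $(k,1/4)$-flexible?
\end{ques}

\subsection{The list flexibility number}

For a fixed graph, the bound $1/\rho(G)$ is attained once the lists have size $\Delta(G)+1$~\cite[Proposition~8]{KMMP}. This led Kaul et al.\ to define the \emph{list flexibility number} $\chi_{flex}(G)$ as the least $k$ for which $G$ is $(k,1/\rho(G))$-flexible. The parameter has since been studied in~\cite{Bennett,Bowdoin}. Theorems~\ref{thm: planar} and~\ref{thm: subdivision} bound it whenever $\rho(G)=\chi_f(G)$. For example, $\chi_{flex}(G)\le42$ if $G$ is planar and is either perfect or contains $K_4$. Kaul et al.\ asked about a bound for all graphs.

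\begin{ques}[{\cite[Question~12]{KMMP}}]\label{ques: KMMP}
Is $\chi_{flex}(G)$ bounded above by a function of $\chi_\ell(G)$?
\end{ques}

They also asked which graphs have $\chi_{flex}(G)=\Delta(G)+1$, with Brooks' theorem in mind, and whether a $d$-degenerate graph can have $\chi_{flex}(G)>d+1$~\cite[Questions~9 and~10]{KMMP}. Adak et al.~\cite{Adak} answered the last question by finding a $2$-degenerate graph that is not $(3,1/3)$-flexible.

We answer Question~\ref{ques: KMMP} in the negative in two ways. The first shows that $\chi_f$ cannot be replaced by $\rho$ in our main results, even if we ask only for flexibility.

\begin{thm}\label{thm: planarflex}
For every $m\in\N$, there is a planar graph $G$ with $\chi_{flex}(G)>m$.
\end{thm}

The second shows that the excluded subdivision in Theorem~\ref{thm: subdivision} cannot be replaced by a bound on the degeneracy. Note that $\rho=\chi_f=2$ for a bipartite graph with an edge.

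\begin{thm}\label{thm: bipartite}
For all $m\ge3$ and $g\ge3$, there is a connected, bipartite, $2$-degenerate graph $G$ of girth at least $g$ with $\Delta(G)=m$ and $\chi_{flex}(G)=m+1$.
\end{thm}

These graphs are $3$-choosable. They also show that, for each maximum degree at least $3$, infinitely many connected graphs attain the bound $\Delta+1$, in contrast with Brooks' theorem. Together, Theorems~\ref{thm: subdivision} and~\ref{thm: bipartite} give a dichotomy.

\begin{cor}
Let $\mathcal G$ be a class of graphs that is closed under taking topological minors. There is a $k$ such that every $G\in\mathcal G$ is $(k,1/\chi_f(G))$-flexible if and only if $\mathcal G$ is not the class of all graphs.
\end{cor}

Question~\ref{ques: KMMP} does have a positive answer if an arbitrarily small loss is allowed, and then the list size is nearly linear in $\chi_\ell(G)$.

\begin{thm}\label{thm: asymptotic}
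There is a constant $C$ such that, for $k\ge2$ and $m>Ck\ln k$, every $k$-choosable graph $G$ is
\[
\left(m,\ \Bigl(1-\frac{Ck\ln k}{m}\Bigr)\frac1{\rho(G)}\right)\text{-flexible}.
\]
\end{thm}

A relative loss of order $1/m$ is unavoidable.

\begin{pro}\label{pro: rate}
For every $m\ge2$ and every $\epsilon>(1-1/m)/3$, there is a $5$-choosable graph with Hall ratio $3$ that is not $(m,\epsilon)$-flexible.
\end{pro}

\subsection{List packing}

A \emph{proper $L$-packing of size $s$} is a set of $s$ proper $L$-colorings, no two of which agree at any vertex. The \emph{list packing number} $\chi_\ell^*(G)$, studied by Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK}, is the least $k$ such that every $k$-assignment has a proper packing of size $k$. In such a packing each request is satisfied by exactly one coloring, which is why packings give flexibility~\cite[Proposition~14]{KMMP}.

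Kaul et al.\ conjectured that $\chi_{flex}(G)\le\chi_\ell^*(G)$. Cambie and H\"am\"al\"ainen~\cite{CH} found a counterexample, and the existence of infinitely many was left open in~\cite{KMMP}. Since $2$-degenerate graphs have $\chi_\ell^*\le4$~\cite{CCDK}, Theorem~\ref{thm: bipartite} shows that $\chi_{flex}$ is not bounded by any function of $\chi_\ell^*$.

At least $\chi(G)$ colorings are needed to satisfy every vertex when all vertices request one color. Our method shows that $\chi(G)$ colorings are enough for any request.

\begin{thm}\label{thm: packing}
Let $r$ be a request of a $k$-assignment $L$ for $G$. Suppose that $G$ is planar and $k\ge103$, or that $G$ contains no subdivision of $K_t$ and $k\ge Ct^6$, where $C$ is an absolute constant. Then $G$ has a proper $L$-packing of size $\chi(G)$ in which each vertex in the domain of $r$ is satisfied by exactly one coloring.
\end{thm}

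In particular, in a planar graph with lists of size $103$, at most four proper list colorings are needed to satisfy every request.

\subsubsection*{Organization of the rest of the paper}
Section~\ref{guards} contains the structural lemmas for planar graphs and for graphs with an excluded subdivision or minor. We use them in Section~\ref{coupling} to prove Theorems~\ref{thm: planar}, \ref{thm: subdivision}, and~\ref{thm: packing}. The constructions for Theorems~\ref{thm: planarflex} and~\ref{thm: bipartite} are in Section~\ref{versus}. Section~\ref{choosable} contains the proofs of Theorem~\ref{thm: asymptotic} and Proposition~\ref{pro: rate}.

\section{Guarding connected sets}\label{guards}

A vertex $v$ \emph{touches} a set $Q\subseteq V(G)$ if $v\notin Q$ and $v$ has a neighbor in $Q$. Let $a,b,d\in\N$. We call $G$ \emph{$(a,b,d)$-guardable} if the following holds for every family $\cQ$ of pairwise disjoint connected sets. Each $Q\in\cQ$ can be given a set $A(Q)$ of vertices that touch $Q$, called its \emph{guards}, so that
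\begin{enumerate}[(G1)]
\item $|A(Q)|\le a$ for each $Q\in\cQ$;
\item each vertex $v$ touches at most $b$ sets $Q\in\cQ$ with $v\notin A(Q)$;
\item the graph $G^+$, obtained from $G$ by adding edges to make each $A(Q)$ a clique, is $d$-degenerate.
\end{enumerate}

A guard of one member of $\cQ$ may lie in another member, so we cannot simply contract all members of $\cQ$. We get around this with random sampling, a standard device for sparse graphs. Extend $\cQ$ to a partition of $V(G)$ by adding singletons. A \emph{$p$-marking} marks each part of this partition independently with probability $p$. A vertex is \emph{free} if its part is not marked.

Given $W\subseteq V(G)$ and a family $\cP$ of pairwise disjoint connected subsets of $V(G)-W$, let $B(W,\cP)$ be the bipartite graph with parts $W$ and $\cP$ in which $w$ is adjacent to $P$ when $w$ touches $P$. This graph is a minor of $G$.

\begin{lem}\label{lem: assign}
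Suppose that every graph $B(W,\cP)$ arising from $G$ has at most $\beta(|W|+|\cP|)$ edges. Let $0<p<1$, and let $a\ge\beta/(1-p)$ and $b\ge\beta/p$ be integers. Then every family $\cQ$ of pairwise disjoint connected sets has guards satisfying (G1) and (G2).
\end{lem}

\begin{proof}
Fix $W\subseteq V(G)$ and $\cR\subseteq\cQ$, and let $z$ be the number of pairs $(w,Q)\in W\times\cR$ such that $w$ touches $Q$. Take a $p$-marking. Let $W'$ be the set of free vertices of $W$, and let $\cP$ be the set of marked members of $\cR$. If $w$ touches $Q$, then $w$ lies in a part other than $Q$. So each of the $z$ pairs is an edge of $B(W',\cP)$ with probability $p(1-p)$. Taking expectations,
\[
p(1-p)z\le\beta\bigl((1-p)|W|+p|\cR|\bigr),
\]
and hence $z\le b|W|+a|\cR|$.

Now give each vertex capacity $b$ and each member of $\cQ$ capacity $a$. We have shown that any collection of touching pairs $(w,Q)$ has size at most the total capacity of the vertices and sets that occur in it. By Hall's theorem, each touching pair can be assigned to one of its two entries without exceeding any capacity. Let $A(Q)$ consist of the vertices $w$ for which $(w,Q)$ is assigned to $Q$.
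\end{proof}

\begin{lem}\label{lem: planar}
Every planar graph is $(3,6,23)$-guardable.
\end{lem}

\begin{proof}
A bipartite planar graph has at most twice as many edges as vertices. So Lemma~\ref{lem: assign}, with $\beta=2$ and $p=1/3$, gives guards satisfying (G1) and (G2) with $a=3$ and $b=6$.

For (G3), fix a nonempty $W\subseteq V(G)$. Take a $1/2$-marking, and let $W'$ be the set of free vertices of $W$. Form $G'$ from $G[W']$ by making $A(Q)\cap W'$ a clique for each marked $Q\in\cQ$. We claim that $G'$ is planar. Contract each marked $Q\in\cQ$ to a single vertex, and keep only its edges to $A(Q)\cap W'$. Delete all other vertices outside $W'$. The result is a minor of $G$ in which the contracted vertices are pairwise nonadjacent and have degree at most $3$. Replacing a vertex of degree at most $3$ by a clique on its neighbors preserves planarity, and doing this for each contracted vertex gives $G'$.

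Thus $|E(G')|\le3|W'|$, with strict inequality when $W'\ne\emptyset$. An edge of $G^+[W]$ belongs to $G'$ with probability at least $1/8$. Indeed, it is enough that both ends are free and, if the edge is not in $G$, that one fixed set guarded by both ends is marked. Since $\mathbb E|W'|=|W|/2$, we get $|E(G^+[W])|<12|W|$. Therefore $G^+[W]$ has a vertex of degree at most $23$.
\end{proof}

For $\beta\in\N$, call $G$ \emph{$\beta$-thin} if
\begin{enumerate}[(T1)]
\item $|E(H)|\le\beta|V(H)|$ whenever $G$ contains a subdivision of $H$, and
\item every graph $B(W,\cP)$ arising from $G$ has at most $\beta(|W|+|\cP|)$ edges.
\end{enumerate}

\begin{lem}\label{lem: thin}
Every $\beta$-thin graph is $(2\beta,2\beta,44\beta^2)$-guardable and has chromatic number at most $2\beta+1$.
\end{lem}

\begin{proof}
By (T1), $G$ is $2\beta$-degenerate, which gives the bound on $\chi(G)$. Lemma~\ref{lem: assign} with $p=1/2$ gives guards satisfying (G1) and (G2) with $a=b=2\beta$.

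Fix a nonempty $W\subseteq V(G)$. Take a $1/2$-marking, and independently \emph{select} each vertex with probability $1/a$. Let $W'$ be the set of vertices of $W$ that are both free and selected. Form $G'$ from $G[W']$ by adding the edge $ww'$ whenever $A(Q)\cap W'=\{w,w'\}$ for some marked $Q\in\cQ$. Each added edge can be routed through its own set $Q$, and these sets are disjoint from each other and from $W'$. So $G$ contains a subdivision of $G'$, and $|E(G')|\le\beta|W'|$.

An edge $ww'$ of $G[W]$ belongs to $G'$ with probability at least $1/(4a^2)$. For any other edge $ww'$ of $G^+[W]$, fix $Q$ with $w,w'\in A(Q)$. The edge belongs to $G'$ if $Q$ is marked, $w$ and $w'$ are free and selected, and no other guard of $Q$ is selected. This has probability at least
\[
\frac1{8a^2}\Bigl(1-\frac1a\Bigr)^{a-2}\ge\frac1{8ea^2}.
\]
Since $\mathbb E|W'|=|W|/(2a)$, we get $|E(G^+[W])|\le4ea\beta|W|<22\beta^2|W|$. This proves (G3) with $d=44\beta^2$.
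\end{proof}

The first part of the next lemma uses the usual linkage argument for finding subdivisions (as in~\cite{BT}), with some control over the branch vertices. It relies on two known results. Mader~\cite{Mader} proved that every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph. Thomas and Wollan~\cite{TW} proved that every $10\ell$-connected graph is \emph{$\ell$-linked}: any $\ell$ disjoint pairs of vertices can be joined by $\ell$ disjoint paths.

\begin{lem}\label{lem: excluded}
Let $t\ge2$. A graph with no subdivision of $K_t$ is $10t^2$-thin. A graph with no $K_t$ minor is $\beta$-thin for some $\beta=O(t\sqrt{\ln t})$.
\end{lem}

\begin{proof}
We first show that if $H$ has average degree at least $20t^2$ and $X\subseteq V(H)$ meets every edge of $H$, then $H$ contains a subdivision of $K_t$ with all branch vertices in $X$. Let $H'$ be a $5t^2$-connected subgraph of $H$. Either $V(H')\subseteq X$, or $X$ contains all neighbors of some vertex of $H'$. In both cases we can choose distinct $x_1,\ldots,x_t\in X\cap V(H')$. For all ordered pairs $i\ne j$, choose distinct vertices $y_{ij}$ of $H'-\{x_1,\ldots,x_t\}$ with $y_{ij}$ adjacent to $x_i$. The graph $H'-\{x_1,\ldots,x_t\}$ is $10\binom t2$-connected, so it has disjoint paths joining $y_{ij}$ to $y_{ji}$ for all $i<j$. These paths complete the subdivision.

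Suppose that $G$ contains no subdivision of $K_t$. Taking $X=V(H)$ proves (T1) with $\beta=10t^2$. If (T2) fails for $H=B(W,\cP)$, take $X=W$. In the resulting subdivision, each member $P$ of $\cP$ that appears has exactly two neighbors, both in $W$. Replacing each such $P$ by a path in $G[P]$ gives a subdivision of $K_t$ in $G$, a contradiction.

For the second statement, the graphs in (T1) and (T2) are minors of $G$. An $n$-vertex graph with no $K_t$ minor has $O(nt\sqrt{\ln t})$ edges, by the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho}.
\end{proof}

\section{Satisfying requests in guardable graphs}\label{coupling}

Throughout this section, $G$ is $(a,b,d)$-guardable, $L$ is a $k$-assignment for $G$, and $r$ is a request of $L$ with domain $D$. A \emph{cluster} is the vertex set of a component of $G[r^{-1}(c)]$ for some color $c$. The clusters form a partition $\cQ$ of $D$ into connected sets. We write $c(Q)$ for the color requested on the cluster $Q$. Fix guards $A(Q)$ for $\cQ$, and let $G^+$ be as in (G3).

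Obtain $L'(v)$ from $L(v)$ by deleting $r(v)$, if $v\in D$, and deleting $c(Q)$ for every cluster $Q$ that $v$ touches but does not guard. By (G2), $|L'(v)|\ge k-b-1$. The purpose of these deletions is the following property.
\begin{equation}\label{eq: guard}
\text{If $u$ has a neighbor in a cluster $Q$ and $c(Q)\in L'(u)$, then $u\in A(Q)$.}
\end{equation}
Indeed, $u\notin Q$, since otherwise $c(Q)=r(u)$ would have been deleted. So $u$ touches $Q$, and it must therefore guard $Q$.

\begin{lem}\label{lem: fair}
If $k\ge b+d+1+\lceil a\chi_f(G)\rceil$, then there is a random proper $L$-coloring of $G$ that satisfies each vertex of $D$ with probability exactly $1/\chi_f(G)$.
\end{lem}

\begin{proof}
Let $p=1/\chi_f(G)$ and $N=\lceil a/p\rceil$. Every list $L'(v)$ has at least $d+N$ colors, and $G^+$ is $(d+1)$-choosable. So we can find a proper $L'$-packing of $G^+$ of size $N$ by choosing colorings one at a time and removing the used colors from the lists. Let $\psi$ be a uniformly random member of this packing.

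Let $\mu$ be a probability distribution on the independent sets of $G$ under which each vertex appears with probability exactly $p$. For a vertex $w$, let $\mu_w$ be $\mu$ conditioned on the set containing $w$. Then $\mu_w(J)\le\mu(J)/p$ for every independent set $J$.

Consider a cluster $Q$. For $w\in A(Q)$, let $q_w$ be the probability that $\psi(w)=c(Q)$. Since $\psi$ is drawn from a packing, $q_w\le1/N$. Since $A(Q)$ is a clique of $G^+$, at most one guard of $Q$ has color $c(Q)$ under $\psi$. For every $J$,
\[
\sum_{w\in A(Q)}q_w\mu_w(J)\le\frac{a}{Np}\,\mu(J)\le\mu(J).
\]
Hence $\nu=\mu-\sum_{w\in A(Q)}q_w\mu_w$ is a nonnegative measure. Its total mass $1-\sum_wq_w$ is the probability that no guard of $Q$ has color $c(Q)$.

Given $\psi$, choose an independent set $J_Q$ as follows, independently for different clusters. If a guard $w$ of $Q$ has $\psi(w)=c(Q)$, draw $J_Q$ from $\mu_w$. Otherwise, draw $J_Q$ from the probability distribution proportional to $\nu$. The unconditional distribution of $J_Q$ is $\sum_wq_w\mu_w+\nu=\mu$. Moreover,
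\begin{equation}\label{eq: contains}
\text{if $w\in A(Q)$ and $\psi(w)=c(Q)$, then $w\in J_Q$.}
\end{equation}

Let $S=\bigcup_{Q\in\cQ}(Q\cap J_Q)$. Define $\phi(v)=r(v)$ for $v\in S$ and $\phi(v)=\psi(v)$ for $v\notin S$. Since $r(v)\notin L'(v)$, the satisfied vertices are exactly those of $S$. Each vertex of $D$ lies in $S$ with probability $p$.

It remains to show that $\phi$ is proper. Suppose that $uv\in E(G)$ and $\phi(u)=\phi(v)$. As $\psi$ is proper, we may assume that $v\in S$. Let $Q$ be the cluster of $v$, so that $v\in J_Q$ and $\phi(u)=c(Q)$. If $u\in S$, then $u$ requests $c(Q)$, so $u\in Q$ and $u\in J_Q$. If $u\notin S$, then $\psi(u)=c(Q)$, so $u\in A(Q)$ by~\eqref{eq: guard} and $u\in J_Q$ by~\eqref{eq: contains}. In both cases the independent set $J_Q$ contains the edge $uv$, a contradiction.
\end{proof}

We can now prove Theorems~\ref{thm: planar} and~\ref{thm: subdivision}.

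\begin{proof}
A planar graph is $(3,6,23)$-guardable by Lemma~\ref{lem: planar}, and it has $\chi_f\le4$ by the Four Color Theorem. So Lemma~\ref{lem: fair} applies with $k=6+23+1+12=42$.

For a $\beta$-thin graph, Lemmas~\ref{lem: thin} and~\ref{lem: fair} show that it is enough to have
\[
k\ge2\beta+44\beta^2+1+2\beta(2\beta+1),
\]
and the right side is at most $53\beta^2$. Both parts of Theorem~\ref{thm: subdivision} now follow from Lemma~\ref{lem: excluded}.
\end{proof}

For Theorem~\ref{thm: packing}, we replace the random independent sets by cyclic shifts of one proper coloring.

\begin{lem}\label{lem: packing}
If $k\ge b+1+(d+1)\chi(G)$, then $G$ has a proper $L$-packing of size $\chi(G)$ in which each vertex of $D$ is satisfied by exactly one coloring.
\end{lem}

\begin{proof}
Let $s=\chi(G)$, and let $f:V(G)\to\Z_s$ be a proper coloring. Each list $L'(v)$ has at least $(d+1)s$ colors. Proceeding greedily along a degeneracy ordering of $G^+$, choose distinct colors $g_i(v)\in L'(v)$, $i\in\Z_s$, for each vertex $v$, so that vertices adjacent in $G^+$ receive disjoint sets of colors.

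For each cluster $Q$, there is at most one pair $(w,i)$ with $w\in A(Q)$ and $g_i(w)=c(Q)$. Put $\sigma_Q=f(w)-i$ if this pair exists, and put $\sigma_Q=0$ otherwise. For $i\in\Z_s$, let $\phi_i(v)=r(v)$ if $v$ lies in a cluster $Q$ and $f(v)=i+\sigma_Q$. In all other cases, let $\phi_i(v)=g_i(v)$. Each vertex of $D$ is satisfied by exactly one $\phi_i$, and no two of the colorings agree at any vertex.

Suppose that $uv\in E(G)$ and $\phi_i(u)=\phi_i(v)$. Since $g_i$ is proper, we may assume that $\phi_i$ satisfies $v$. Let $Q$ be the cluster of $v$, so that $f(v)=i+\sigma_Q$. If $\phi_i$ also satisfies $u$, then $u\in Q$ and $f(u)=i+\sigma_Q$. If not, then $g_i(u)=c(Q)$. In that case $u\in A(Q)$ by~\eqref{eq: guard}, and again $f(u)=i+\sigma_Q$. So $f(u)=f(v)$, a contradiction.
\end{proof}

Theorem~\ref{thm: packing} follows. For planar graphs, the bound in Lemma~\ref{lem: packing} is at most $6+1+24\cdot4=103$. For $\beta$-thin graphs it is $O(\beta^3)$ by Lemma~\ref{lem: thin}, and we may take $\beta=10t^2$ by Lemma~\ref{lem: excluded}.

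\section{Graphs with large list flexibility number}\label{versus}

We begin with the simpler construction, which proves Theorem~\ref{thm: bipartite}.

\begin{proof}
Take disjoint long even cycles $C_1,\ldots,C_{2m-1}$, and let $X_c,Y_c$ be the bipartition of $C_c$. For each $m$-element set $S\subseteq[2m-1]$, add two vertices $x_S$ and $y_S$, which we call hubs. For each $c\in S$, join $x_S$ to one vertex of $Y_c$ and join $y_S$ to one vertex of $X_c$. If the cycles are long enough, the attachment vertices on each cycle can be chosen distinct and at pairwise distance at least $g$ along the cycle.

The resulting graph $G$ is connected and bipartite, and $\Delta(G)=m$. Every cycle of $G$ contains a segment of some $C_c$ between two attachment vertices, so the girth is at least $g$. To see that $G$ is $2$-degenerate, first delete the cycle vertices that are not attachment vertices, which have degree $2$. Then delete the attachment vertices, which now have degree $1$. Only isolated hubs remain.

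Give $x_S$ and $y_S$ the list $S$. Give each vertex of $C_c$ a list of size $m$ containing $c$, and let it request $c$. The hubs make no requests. Suppose that a proper list coloring satisfies at least half of the requests. On each $C_c$ the satisfied vertices form an independent set, so they must form exactly $X_c$ or exactly $Y_c$. One of these two alternatives holds for all $c$ in some $m$-element set $S$. In the first case every color of $S$ appears on a neighbor of $y_S$, and in the second case every color of $S$ appears on a neighbor of $x_S$. Both are impossible.

Since $\rho(G)=2$, this shows that $\chi_{flex}(G)>m$. The reverse inequality $\chi_{flex}(G)\le\Delta(G)+1=m+1$ holds by~\cite[Proposition~8]{KMMP}.
\end{proof}

For Theorem~\ref{thm: planarflex} we need a planar graph in which forbidding a color on certain vertices costs many requests, although no small subgraph shows any cost. We use the line graph of a cylindrical grid.

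Fix $m\in\N$ and let $n=3m$. Define a bipartite graph $B$, whose two sides we call \emph{tokens} and \emph{slots}, as follows.
\begin{itemize}
\item The slots are $s_{i,j}$ for $0\le i\le n$ and $j\in\Z_n$.
\item For $i\in[n]$ and $j\in\Z_n$, there is a token $t_{i,j}$ adjacent to $s_{i,j}$, $s_{i,j+1}$, and $s_{i-1,j}$.
\item For $0\le j<m$, there is a token $u_j$ adjacent to $s_{n,3j}$, $s_{n,3j+1}$, and $s_{n,3j+2}$.
\end{itemize}
For $i\in[n]$, the vertices $s_{i,j}$ and $t_{i,j}$ form a cycle of length $2n$, which we call \emph{ring $i$}. The slots $s_{0,j}$ are \emph{outer} and have degree $1$. The other $n^2$ slots are \emph{inner}. Every token and every inner slot has degree $3$. There are $n^2+m$ tokens, so $B$ has $3(n^2+m)$ edges. Let $F$ be the set of edges incident to outer slots. Drawing the rings concentrically, with ring $1$ outermost and the tokens $u_j$ inside ring $n$, gives a plane drawing of $B$ with all outer slots on the outer face.

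A matching of $B$ has at most $n^2+m$ edges, and a matching of $B-F$ has at most $n^2$ edges. The next lemma shows that the shortage of slots in $B-F$ is visible only to large sets of tokens.

\begin{lem}\label{lem: hall}
Every set $T$ of fewer than $n^2/2$ tokens is adjacent to at least $|T|$ inner slots.
\end{lem}

\begin{proof}
Let $T_i$ be the set of tokens of $T$ in ring $i$. Then $T_i$ is adjacent to at least $|T_i|$ slots of ring $i$, and to at least $|T_i|+1$ of them when $0<|T_i|<n$.

Suppose first that no $T_i$ is empty. As $|T|<n^2/2$, more than $n/2$ indices $i$ have $|T_i|<n$. So $T$ is adjacent to at least $\sum_i|T_i|+n/2$ inner slots. This is at least $|T|$, because there are only $m=n/3$ tokens $u_j$.

Now suppose that $T_h=\emptyset$ for some $h\in[n]$. Let $T'=\bigcup_{i<h}T_i$ and $T''=T-T'$. The set $T'$ is adjacent to at least $|T'|$ slots in rings $1,\ldots,h-1$. All $3|T''|$ edges at $T''$ end at slots in rings $h,\ldots,n$, and each slot has degree at most $3$. So $T''$ is adjacent to at least $|T''|$ slots in those rings.
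\end{proof}

We use K\H{o}nig's two theorems on bipartite graphs. The edges of a bipartite graph of maximum degree at most $3$ can be partitioned into three matchings, and the maximum size of a matching in a bipartite graph equals the minimum size of a vertex cover.

\begin{lem}\label{lem: matching}
Let $E'\subseteq E(B)$ with $|E'|<3n^2/2$. If $E'$ contains no matching with more than $|E'|/3$ edges, then $E'-F$ contains a matching with $|E'|/3$ edges.
\end{lem}

\begin{proof}
By K\H{o}nig's theorems, $E'$ has a vertex cover $K$ with exactly $|E'|/3$ vertices. Since $\Delta(B)=3$, each vertex of $K$ has three incident edges, all of them in $E'$, and no two vertices of $K$ are adjacent. Let $T$ and $S$ be the sets of tokens and slots in $K$. All slots of $S$ are inner, and $|T|<n^2/2$.

By Lemma~\ref{lem: hall} and Hall's theorem, $T$ can be matched to inner slots. These slots are not in $S$. The slots of $S$ have degree $3$, so by Hall's theorem they can be matched to tokens. These tokens are not in $T$. The union of the two matchings is a matching with $|K|$ edges, and it is contained in $E'-F$.
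\end{proof}

We can now prove Theorem~\ref{thm: planarflex}.

\begin{proof}
Let $H_1,\ldots,H_m$ be disjoint copies of the line graph of $B$. Obtain $G$ by adding a vertex $w$ adjacent to the copy of $F$ in each $H_i$. To see that $G$ is planar, draw $m$ copies of $B$ side by side and identify all of their outer slots to a single vertex $w$. Subdivide every edge once, and then replace each token and each inner slot by a triangle on its three neighbors. These operations preserve planarity, and they produce $G$.

We first show that
\begin{equation}\label{eq: rho}
\frac1{\rho(G)}\ge\frac13\Bigl(1-\frac2{3n^2}\Bigr).
\end{equation}
Let $U\subseteq V(G)$ be nonempty, and let $U_i=U\cap V(H_i)$. Each $H_i$ is $3$-colorable, so $\alpha(G[U_i])\ge|U_i|/3$. If $w\notin U$, then $\alpha(G[U])\ge|U|/3$. If $|U|>3n^2/2$, then
\[
\alpha(G[U])\ge\frac{|U|-1}3\ge\frac{|U|}3\Bigl(1-\frac2{3n^2}\Bigr).
\]
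So suppose that $w\in U$ and $|U|\le3n^2/2$. If $\alpha(G[U_i])>|U_i|/3$ for some $i$, then $\alpha(G[U_i])\ge(|U_i|+1)/3$, and therefore $\alpha(G[U])\ge|U|/3$. Otherwise, by Lemma~\ref{lem: matching}, each $U_i$ contains an independent set of size $|U_i|/3$ with no neighbor of $w$. Adding $w$ to the union of these sets again gives $\alpha(G[U])\ge|U|/3$. This proves~\eqref{eq: rho}.

Give every vertex the list $[m]$. Let each vertex of $H_i$ request color $i$, and let $w$ make no request. The domain $D$ of this request has $3m(n^2+m)$ vertices. Since $m<n^2/2$, inequality~\eqref{eq: rho} gives
\[
\frac{|D|}{\rho(G)}\ge m(n^2+m)-m\cdot\frac{2(n^2+m)}{3n^2}>m(n^2+m)-m.
\]
Consider a proper list coloring, and let $i$ be the color of $w$. The satisfied vertices of $H_i$ form a matching of $B-F$, so there are at most $n^2$ of them. Each other copy has at most $n^2+m$ satisfied vertices. The total is at most $m(n^2+m)-m$, which is less than $|D|/\rho(G)$. Hence $G$ is not $(m,1/\rho(G))$-flexible, and $\chi_{flex}(G)>m$.
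\end{proof}

\section{Approaching the Hall ratio in $k$-choosable graphs}\label{choosable}

We need two consequences of $k$-choosability. The first is Alon's theorem~\cite{Alon}, which implies that there is an integer $C_0\ge1$ such that every $k$-choosable graph is $2^{C_0k}$-degenerate. The second is the following special case of a counting lemma of Zhang~\cite[Claim~3.1]{Zhang}. We include its short proof.

\begin{lem}[\cite{Zhang}]\label{lem: heavy}
Let $I$ be an independent set in a $k$-choosable graph, and let $T$ be the set of vertices with at least $k$ neighbors in $I$. Then $|T|\le k^{k+1}|I|$.
\end{lem}

\begin{proof}
Give the vertices of $I$ pairwise disjoint lists of size $k$. For each $w\in T$, fix $k$ neighbors of $w$ in $I$, and form the list of $w$ by taking one color from the list of each of them, independently and uniformly at random. A fixed coloring of $I$ uses the whole list of $w$ on these neighbors with probability $k^{-k}$. So it extends to $T$ with probability at most $\exp(-k^{-k}|T|)$. For every outcome, at least one of the $k^{|I|}$ colorings of $I$ extends. Thus $k^{|I|}\exp(-k^{-k}|T|)\ge1$, which gives $|T|\le k^k|I|\ln k$.
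\end{proof}

We now prove Theorem~\ref{thm: asymptotic}.

\begin{proof}
Let $C_1=C_0+2$ and $C=8C_1+2$. Let $L$ be an $m$-assignment, and let $r$ be a request of $L$ with domain $D$. Choose an independent set $I\subseteq D$ with $|I|\ge|D|/\rho(G)$, and let $T$ be as in Lemma~\ref{lem: heavy}. The number of edges between $I$ and $T$ is at most
\[
2^{C_0k}(|I|+|T|)\le2^{C_0k}(1+k^{k+1})|I|\le k^{C_1k}|I|.
\]

Let $\eta=8C_1k\ln k/m$, and note that $\eta<1$. Form a set $P$ of colors by including each color independently with probability $\eta$. Call $w\in T$ \emph{bad} if $|L(w)\cap P|<k$. The mean of $|L(w)\cap P|$ is $\eta m\ge2k$. By the Chernoff bound, $w$ is bad with probability at most $\exp(-\eta m/8)=k^{-C_1k}$. Independently of $P$, choose a uniformly random $k$-element set $R(w)\subseteq L(w)$ for each $w\in T$.

Let $I'$ consist of the vertices $v\in I$ such that $r(v)\notin P$ and $v$ has no bad neighbor $w\in T$ with $r(v)\in R(w)$. Then
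\[
\mathbb E|I-I'|\le\eta|I|+k^{C_1k}|I|\cdot k^{-C_1k}\cdot\frac km\le\frac{Ck\ln k}m\,|I|.
\]
Fix an outcome in which $|I-I'|$ is at most this bound, and give each vertex of $I'$ its requested color.

Every other vertex $w$ still has at least $k$ colors in its list that appear on none of its neighbors. If $w\notin T$, then it has lost at most $k-1$ of its $m\ge2k$ colors. If $w\in T$ is not bad, then it keeps $L(w)\cap P$. If $w$ is bad, then it keeps $R(w)$. Since $G$ is $k$-choosable, the coloring extends to a proper $L$-coloring of $G$.
\end{proof}

Finally, we prove Proposition~\ref{pro: rate}. We use the theorem of Steinberg and Tovey~\cite{ST} that every triangle-free planar graph on $n\ge1$ vertices has independence number at least $(n+1)/3$, and that for each $s\in\N$ there is such a graph $J_s$ with $3s-1$ vertices and independence number $s$.

\begin{proof}
Let $G$ consist of $m$ disjoint copies of $J_s$ and a vertex $w$ adjacent to all other vertices. Triangle-free planar graphs are $3$-degenerate, so $G$ is $4$-degenerate and hence $5$-choosable. If $U\subseteq V(G)$ contains a vertex other than $w$, then
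\[
\alpha(G[U])\ge\frac{|U-\{w\}|+1}3\ge\frac{|U|}3.
\]
As $G$ contains a triangle, $\rho(G)=3$.

Give $w$ the list $[m]$ and no request. Give each vertex of the $i$th copy a list of size $m$ containing $i$, and let it request $i$. In a proper list coloring, no vertex of the copy that requests the color of $w$ is satisfied. Each other copy has at most $s$ satisfied vertices. So the satisfied fraction is at most $(m-1)s/(m(3s-1))$, which is less than $\epsilon$ when $s$ is large.
\end{proof}

\end{document}
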